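\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sb}{\hat{S}^{(b)}}
\newcommand{\padj}{p_{adj}^{C,(b)}}
\newcommand{\si}{\mathrm{si}}
\newcommand{\pa}{\mathrm{pa}}

\newtheorem{theo}{Theorem}
\newtheorem{corr}{Corollary}

\begin{document}
\title{A Short Proof of Error Control for Hierarchical Testing\\
with Multiple Sample Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mandozzi and B\"uhlmann that their
hierarchical test for groups of variables in a high-dimensional linear model
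has familywise error rate at most $\alpha+1-(1-\delta)^B$. Here $B$ is the
number of sample splits and $\delta$ bounds the probability that variable
screening fails. The proof applies Markov's inequality once, to a single sum
over splits and clusters, and it treats fixed and adaptively chosen quantiles
together. It also covers the Shaffer improvement and yields a second error
bound which does not depend on $B$. All proofs follow the References.
\end{abstract}

\section{Introduction}

Consider the Gaussian linear model
\begin{equation}\label{model}
\by=\bx\beta^0+\eps,\qquad \eps\sim\mathcal{N}_n(0,\sigma^2I),\quad\sigma>0,
\end{equation}
where $\bx$ is a fixed $n\times p$ matrix and $p$ may far exceed $n$. Write
$S_0=\{j;\ \beta_j^0\neq0\}$. Strongly correlated columns of $\bx$ are hard
to tell apart, and it is then natural to test whole clusters
$C\subseteq\{1,\dots,p\}$ through the hypotheses
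$$H_{0,C}:\ C\cap S_0=\emptyset .$$

\citet{WR09} select variables on one part of the sample and test them on
another. \citet{MMB09} repeat this over many random splits and combine the
resulting p-values by quantiles. \citet{Meins08} shows how to control the
familywise error rate (FWER) over a tree of clusters when a valid p-value is
available for each cluster. \citet{MB16a} bring these techniques together,
and their main result (their Theorem 1) is a finite-sample bound on the FWER
of the combined method.

Their proof treats a fixed quantile and an adaptive quantile in two separate
arguments. Each passes to the empirical distribution function of the p-values
of a cluster, uses a union bound over clusters, and applies Markov's
inequality cluster by cluster. The second also has to move a supremum over
quantile levels through the average over splits. \citet{MB16b} obtain a more
general theorem from the sequential rejection principle of \citet{GS10} and a
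separate proposition on aggregation, whose proof follows \citet{MMB09}. For
a single hypothesis, the validity of such order-statistic rules goes back to
\citet{Rueger78} and \citet{Hommel83}. \citet[Section 5]{VWW22} explain it by
transforming each p-value with a decreasing function, called a calibrator,
and averaging.

\subsection{Our contribution}

We prove both assertions of the theorem, with the original constants, from
one random variable $Z\ge0$. It is a sum of transformed p-values over splits
and maximal null clusters. A change of variables shows that $\EE[Z]\le\alpha$,
and a count shows that a false rejection forces $Z\ge1$ unless some screening
has failed. No separate theorem on aggregation or on hierarchical testing is
needed, and no supremum occurs inside an expectation. The only statistical
fact we quote is the null distribution of the classical partial F-test.

The ingredients have earlier sources. The reduction to maximal null clusters
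is due to \citet{Meins08}. Averaging a calibrator and applying Markov's
inequality is the method of \citet{VWW22}. Our function $\varphi$ is, up to
scaling, the supremum computed in the adaptive-quantile proofs of
\citet{MMB09} and \citet{MB16a}, and the device of discarding splits with a
failed screening is also from \citet{MMB09}. What we add is the arrangement
in which a single sum accounts for the hierarchy, the random multiplicity
weights and both aggregation rules.

The argument also settles two points left open in the original proof. That
proof uses uniformity of the p-values conditionally on the event that all $B$
screenings succeed. This event depends on the testing half of each split
through the other splits, so the conditioning can destroy uniformity; we
never condition on it. That proof also bounds the probability of the event
from below by $(1-\delta)^B$ without argument, although the screenings share
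data. We derive this bound from Jensen's inequality.

\subsection{Outline of the paper}

Section \ref{sec:method} recalls the procedure. Section \ref{sec:fwer}
states the main theorem and its Shaffer version. Section \ref{sec:robust}
contains the bound that is free of $B$ and discusses the role of random
splitting.

\section{Description of the method}\label{sec:method}

The procedure is that of \citet[Section 2]{MB16a}.

\subsection{Clustering}

A hierarchy $\cT$ is a family of non-empty subsets of $\{1,\dots,p\}$ which
contains the full set, and in which any two members are nested or disjoint.
It may depend on $\bx$ but not on $\by$.

\subsection{Screening}

For $b=1,\dots,B$, the observations are divided at random into
$N_{in}^{(b)}$ and $N_{out}^{(b)}$, of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. Let $\omega_b$ denote this split together with any
auxiliary randomness used in screening, such as cross-validation folds. The
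$\omega_b$ are i.i.d.\ and independent of $\eps$. A fixed screening rule, for
example the Lasso, computes a set $\Sb\subseteq\{1,\dots,p\}$ from $\omega_b$
and the data in $N_{in}^{(b)}$. As in the original method, the submatrix of
$\bx$ with rows $N_{out}^{(b)}$ and columns $\Sb$ is assumed to have full
column rank.

\subsection{Testing and multiplicity adjustment}

Suppose that $C\in\cT$ meets $\Sb$. Regress the responses in $N_{out}^{(b)}$
on the variables in $\Sb$, and let $p^{C,(b)}$ be the p-value of the partial
F-test for the coefficients in $C\cap\Sb$. Put
\begin{equation}\label{adjust}
\padj=\min\big\{1,\ p^{C,(b)}/w_C^{(b)}\big\},\qquad
w_C^{(b)}=\frac{|C\cap\Sb|}{|\Sb|}.
\end{equation}
If $C$ does not meet $\Sb$, put $\padj=1$.

\subsection{Aggregation and hierarchical adjustment}

For $\gamma\in(0,1]$, let $q_\gamma^C$ be the empirical $\gamma$-quantile of
$p_{adj}^{C,(1)},\dots,p_{adj}^{C,(B)}$, that is, the
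$\lceil\gamma B\rceil$-th smallest of these values. Given
$\gamma_{\min}\in(0,1)$, the aggregated p-values are
$$Q^C(\gamma)=\min\{1,\ q^C_\gamma/\gamma\},\qquad
P^C=\min\Big\{1,\ (1-\log\gamma_{\min})
\inf_{\gamma\in(\gamma_{\min},1)}Q^C(\gamma)\Big\},$$
and their hierarchical versions are
$$Q_h^C(\gamma)=\max_{D\in\cT:\,D\supseteq C}Q^D(\gamma),\qquad
P_h^C=\max_{D\in\cT:\,D\supseteq C}P^D.$$

\section{Familywise error rate control}\label{sec:fwer}

Two conditions are imposed on the screened sets, for every $b$:
\begin{eqnarray*}
&&\mbox{(A1) \emph{Sparsity}:}\quad |\Sb|<n/2.\\
&&\mbox{(A2) \emph{$\delta$-Screening}:}\quad
\PP[\Sb\supseteq S_0]\ge1-\delta\ \mbox{ for some }\delta\in(0,1).
\end{eqnarray*}
Let $\cT_0=\{C\in\cT:\,C\cap S_0=\emptyset\}$ be the set of null clusters.
At level $\alpha$, the two versions of the method reject
$$\cT^\gamma_{rej}=\{C\in\cT:\,Q_h^C(\gamma)\le\alpha\}\quad\mbox{and}\quad
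\cT_{rej}=\{C\in\cT:\,P_h^C\le\alpha\}.$$

\begin{theo}[\citealp{MB16a}]\label{theo:main}
Suppose that (A1) and (A2) hold, and let $\alpha\in(0,1)$.
\begin{enumerate}
\item For every fixed $\gamma\in(0,1)$,
$$\PP(\cT^\gamma_{rej}\cap\cT_0\neq\emptyset)\le\alpha+1-(1-\delta)^B
\le\alpha+B\delta.$$
\item For every fixed $\gamma_{\min}\in(0,1)$,
$$\PP(\cT_{rej}\cap\cT_0\neq\emptyset)\le\alpha+1-(1-\delta)^B
\le\alpha+B\delta.$$
\end{enumerate}
\end{theo}
The proof is in the last section of the paper.

\subsection{The Shaffer improvement}

Call $\cT$ binary if every cluster is either a leaf, meaning that it has no
proper subcluster in $\cT$, or the disjoint union of two children. A cluster
$C$ other than the root then has a parent $\pa(C)$ and a sibling
$\si(C)=\pa(C)\setminus C$. Building on \citet{Shaf86} and \citet{Meins08},
\citet{MB16a} enlarge the weights of the non-root clusters in (\ref{adjust})
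to
\begin{equation}\label{shaffer}
w_C^{(b)}=\frac{1}{|\Sb|}\cdot
\begin{cases}
|C\cap\Sb| & \mbox{if some child of $\si(C)$ meets $\Sb$},\\
|C\cap\Sb|+|\si(C)\cap\Sb| & \mbox{otherwise}.
\end{cases}
\end{equation}

\begin{theo}[\citealp{MB16a}]\label{theo:shaffer}
For a binary hierarchy, Theorem \ref{theo:main} remains true with the weights
(\ref{shaffer}).
\end{theo}

\section{Robustness with respect to failed screenings}\label{sec:robust}

\subsection{A bound that does not depend on the number of splits}

Theorem \ref{theo:main} gives up as soon as one screening fails, so its bound
deteriorates with $B$. \citet[Section 5.1]{MB16a} argue heuristically that
aggregation protects against occasional failures; see also
\citet[Section 2.2.1]{SRB21}. The variable $Z$ makes this quantitative.

\begin{theo}\label{theo:robust}
Under the assumptions of Theorem \ref{theo:main} or of Theorem
\ref{theo:shaffer},
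$$\PP(\cT^\gamma_{rej}\cap\cT_0\neq\emptyset)\le\alpha+\frac{\delta}{\gamma},
\qquad
\PP(\cT_{rej}\cap\cT_0\neq\emptyset)\le\alpha+\frac{\delta}{\gamma_{\min}}.$$
These bounds hold for any joint distribution of $\omega_1,\dots,\omega_B$
that is independent of $\eps$.
\end{theo}
For instance, twice the median of the adjusted p-values has FWER at most
$\alpha+2\delta$, whatever the number of splits. Letting $\delta\to0$ gives
the following.

\begin{corr}
Suppose that (A1) holds and that $\PP[\hat{S}^{(1)}\supseteq S_0]\to1$ as
$n\to\infty$. For fixed $\alpha$, $\gamma$ and $\gamma_{\min}$, and for any
sequence $B=B_n$, the FWER of either version has limit superior at most
$\alpha$.
\end{corr}
For fixed $B$ this is Corollary 1 of \citet{MB16a}.

\subsection{The role of random splitting}

The bound $\alpha+B\delta$ also holds for prescribed splits, as we note after
the proof of Theorem \ref{theo:main}. The bound $\alpha+1-(1-\delta)^B$ does
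not, so the random splitting in Section \ref{sec:method} is part of the
theorem.

\medskip\noindent
\textbf{Example.} Let $n=4$, $p=2$, $\beta^0=(1,0)^T$ and
$\cT=\{\{1,2\},\{1\},\{2\}\}$, and let both columns of $\bx$ equal
$x=(1,1,-1,-1)^T$. Prescribe $B=2$ splits with $N_{in}^{(1)}=\{1,2\}$ and
$N_{in}^{(2)}=\{1,3\}$. On the half $\{1,i\}$, select $\{2\}$ if
$x_i(Y_1-1)>0$ and $\{1\}$ otherwise. Then (A1) holds, (A2) holds with
$\delta=1/2$, and almost surely one of the two splits selects the null
variable $2$. Because the columns coincide, the F-test p-values of both
splits tend to zero in probability as $\sigma\to0$, whichever variable is
selected. Hence so does $Q_h^{\{2\}}(1/2)$, and the FWER tends to $1$. For
$\alpha<1/4$ this exceeds $\alpha+1-(1-\delta)^2$.

\section{Conclusions}

Error control for hierarchical multi sample splitting rests on two facts:
the weights of the maximal null clusters add up to at most one, and the
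function $\varphi$ has integral $\alpha$. The Shaffer improvement changes
only the verification of the first fact. The choice between a fixed and an
adaptive quantile changes only the parameters in the second.

\section*{Proofs}

\subsection*{Proof of Theorem \ref{theo:main}}

Take $[g,h]=[\gamma,\gamma]$ for the first assertion and
$[g,h]=[\gamma_{\min},1]$ for the second, and let $\cE$ be the corresponding
event that a null cluster is rejected. Put $a=\alpha/(1+\log(h/g))$ and
$$\varphi(u)=\frac{1\{u\le ah\}}{\max\{g,\,u/a\}},\qquad\mbox{so that}\qquad
\int_0^\infty\varphi(u)\,du=a+a\log(h/g)=\alpha .$$
Since $ah<1$, the function $\varphi$ vanishes on $[1,\infty)$. Let $\cM$ be
the set of maximal elements of $\cT_0$ under inclusion; these clusters are
non-random and pairwise disjoint. Define
$$Z=\frac1B\sum_{b=1}^B1\{\Sb\supseteq S_0\}\sum_{C\in\cM}\varphi\big(\padj\big),
\qquad\cA=\{\Sb\supseteq S_0\mbox{ for all }b\}.$$

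\medskip\noindent
\textbf{Step 1: $\EE[Z]\le\alpha$.}
Fix $b$ and condition on $\omega_b$ and the responses in $N_{in}^{(b)}$. This
fixes $\Sb$ and leaves the noise in $N_{out}^{(b)}$ i.i.d.\
$\mathcal{N}(0,\sigma^2)$. Suppose that $\Sb\supseteq S_0$. The regression on
$\Sb$ is then correctly specified, and by (A1) it has positive residual
degrees of freedom. So the F-test p-value of each $C\in\cM$ that meets $\Sb$
is uniform, and $\varphi(\padj)$ has conditional mean
$$\int_0^1\varphi\big(u/w_C^{(b)}\big)\,du\le\alpha\,w_C^{(b)}.$$
The other clusters contribute $\varphi(1)=0$. By disjointness, the weights
$w_C^{(b)}$ of the clusters in $\cM$ add up to at most $1$. Averaging over
the conditioning and over $b$ gives the claim.

\medskip\noindent
\textbf{Step 2: $Z\ge1$ on $\cE\cap\cA$.}
A rejected null cluster lies in some $C\in\cM$, and the hierarchical
adjustment gives $Q^C(\gamma)\le\alpha$ or $P^C\le\alpha$, respectively. In
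both cases $q_t^C\le at$ for some $t\in[g,h]$. (In the second case, rounding
$t$ up to a multiple of $1/B$ does not increase $q_t^C/t$, so the infimum in
$P^C$ can be bounded below by a minimum over finitely many $t\in[g,h]$.)
Thus at least $tB$ splits satisfy $\padj\le at$, and hence
$\varphi(\padj)\ge1/t$. On $\cA$ all of these terms are counted in $Z$, so
$Z\ge1$.

\medskip\noindent
\textbf{Step 3: conclusion.}
Given $\by$, the sets $\Sb$ are i.i.d. With
$\rho=\PP(\hat{S}^{(1)}\supseteq S_0\,|\,\by)$, Jensen's inequality and (A2)
give $\PP(\cA)=\EE[\rho^B]\ge(\EE[\rho])^B\ge(1-\delta)^B$. By Markov's
inequality,
$$\PP(\cE)\le\PP(Z\ge1)+\PP(\cA^c)\le\alpha+1-(1-\delta)^B\le\alpha+B\delta.
\eqno\Box$$

\medskip
Only Step 3 uses that the splits are i.i.d. Without this, the union bound
$\PP(\cA^c)\le B\delta$ still gives $\PP(\cE)\le\alpha+B\delta$.

\subsection*{Proof of Theorem \ref{theo:shaffer}}

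The preceding proof uses the weights only through their sum over $\cM$. Put
$C^*=\pa(C)$ if $C$ has a sibling which is a leaf, and $C^*=C$ otherwise. A
sibling which is not a leaf meets $\Sb$ exactly when one of its children
does. Hence (\ref{shaffer}) reads $w_C^{(b)}=|C^*\cap\Sb|/|\Sb|$, and it
suffices to show that the clusters $C^*$, $C\in\cM$, are pairwise disjoint.

If they are not, then $D^*\subseteq C^*$ for some distinct $C,D\in\cM$, and
so $D\subseteq C^*\setminus C$. Thus $C^*\setminus C$ is non-empty, which
means that it is the leaf $\si(C)$, and therefore $D=\si(C)$. Then
$\pa(C)=C\cup D$ is null, contradicting the maximality of $C$. \hfill$\Box$

\subsection*{Proof of Theorem \ref{theo:robust}}

Keep the notation of the proof of Theorem \ref{theo:main}, and let $K$ be the
number of splits with $\Sb\not\supseteq S_0$. By (A2), $\EE[K]\le B\delta$.
On $\cE$, at most $K$ of the terms found in Step 2 are missing from $Z$, so
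$$Z\ge\frac{tB-K}{tB}\ge1-\frac{K}{gB}.$$
Therefore $1_{\cE}\le Z+K/(gB)$ everywhere. Taking expectations and using
Step 1 gives $\PP(\cE)\le\alpha+\delta/g$. Step 3 was not used, so the joint
distribution of the splits plays no role. \hfill$\Box$

\end{document}
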